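\documentclass[12pt]{article}
\usepackage{indentfirst,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\bigskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\qedclaim}{$\Box$\medskip}
\def\A{{\mathcal A}} \def\B{{\mathcal B}} \def\C{{\mathcal C}} \def\D{{\mathcal D}}
\def\E{{\mathcal E}} \def\P{{\mathcal P}} \def\V{{\mathcal V}}
\def\sq{\sqsubseteq}

\begin{document}

\title{Well-quasi-ordering digraphs with no long scattered alternating paths by strong immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong immersion relation does not well-quasi-order all digraphs.
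Chudnovsky and Seymour proved that it well-quasi-orders tournaments, and Liu and Muzi proved the same for digraphs in which no path changes direction $k$ times.
This paper proves a common generalization: for every $k$, the digraphs in which no path changes direction at $k$ pairwise non-adjacent vertices are well-quasi-ordered by strong immersion.
In particular, digraphs of bounded independence number are well-quasi-ordered by strong immersion, even when loops and parallel edges are allowed.
\end{abstract}

\section{Introduction}

Except where stated, digraphs in this paper are finite and have no loops, and they may have parallel edges.

A reflexive and transitive relation $\leq$ on a set $Q$ is a {\it well-quasi-ordering} if every infinite sequence $z_1,z_2,\ldots$ in $Q$ has terms $z_i\leq z_j$ with $i<j$.
Robertson and Seymour proved that graphs are well-quasi-ordered by minors \cite{rs20} and by weak immersions \cite{rs23}.
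Theorems of this kind give every property closed under the relation a finite list of obstructions.
The directed analogues are false, so the problem for digraphs is to find out what an infinite antichain must contain.

A {\it strong immersion embedding} of a digraph $H$ in a digraph $D$, both possibly with loops, consists of an injection $f:V(H)\to V(D)$ and, for each edge $uv$ of $H$, a directed path from $f(u)$ to $f(v)$ (a directed cycle through $f(u)$ if $u=v$).
These paths and cycles must be pairwise edge-disjoint, and the one for $uv$ must contain no vertex of $f(V(H)-\{u,v\})$.
The vertices in $f(V(H))$ are the {\it branch vertices}.

A {\it thread} is an orientation of a path, and its {\it pivots} are its vertices of in-degree two or out-degree two.
A thread with exactly $k$ pivots is a {\it $k$-alternating path}.
Alternating paths with suitably marked ends form an infinite antichain.
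Liu and Muzi proved that every infinite antichain involves long alternating paths.
Following them, we call a class of digraphs {\it well-behaved} if for every well-quasi-order $Q$, all members $D_1,D_2,\ldots$ and all maps $\phi_i:V(D_i)\to Q$, there are $i<j$ and a strong immersion embedding $f$ of $D_i$ in $D_j$ with $\phi_i(v)\leq\phi_j(f(v))$ for all $v\in V(D_i)$.

\begin{theorem}[\cite{lm}]\label{lm}
For every positive integer $k$, the class of digraphs with no $k$-alternating path is well-behaved.
\end{theorem}

These digraphs are sparse, as their underlying graphs have bounded tree-width.
At the dense extreme, Chudnovsky and Seymour \cite{cs} proved that tournaments are well-quasi-ordered by strong immersion, and Barbero, Paul and Pilipczuk \cite{bpp} extended this to simple semicomplete digraphs.
Large tournaments contain long alternating paths, so Theorem \ref{lm} does not explain these results, as Liu and Muzi point out.
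More recent work of Cavallaro, Kawarabayashi and Kreutzer \cite{ckk1,ckk2} goes in another direction and treats classes of Eulerian digraphs.

This paper shows that the sparse and the dense results are cases of one theorem.
A {\it scattered $k$-alternating path} in a digraph $D$ is a thread in $D$ that has, among its pivots, $k$ vertices that are pairwise non-adjacent in $D$.

\begin{theorem}\label{main}
For every positive integer $k$, the digraphs (with loops allowed) that have no scattered $k$-alternating path are well-quasi-ordered by strong immersion.
\end{theorem}

\begin{corollary}\label{alpha}
For every positive integer $k$, the digraphs (with loops allowed) of independence number at most $k$ are well-quasi-ordered by strong immersion.
\end{corollary}

To our knowledge, Corollary \ref{alpha} is new already for simple digraphs with $k=2$, and for $k=1$ when parallel edges are present.
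By contrast, the minor theorem of Kim and Seymour for semicomplete digraphs is expected to fail in both of these settings (see \cite{ks,bpp}).

The corollary implies that every property closed under strong immersion can be decided in polynomial time on simple digraphs of bounded independence number.
Indeed, only finitely many obstructions need to be tested.
For each of them one can guess the branch vertices and the first and last edges of the paths, delete the branch vertices, and run the edge-disjoint paths algorithm of Fradkin and Seymour \cite{fs}.

We derive Theorem \ref{main} from a labelled statement.
Let $\vec K_h$ be the digraph on $h$ vertices with one edge in each direction between any two vertices.
A clique of size $h$ in $D$ is {\it linked} if it is the set of branch vertices of a strong immersion embedding of $\vec K_h$ in $D$.

\begin{theorem}\label{main_label}
For all positive integers $k$ and $h$, the class of digraphs (with loops allowed) that have no scattered $k$-alternating path and no linked clique of size $h$ is well-behaved.
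\end{theorem}

Every large clique contains a $k$-alternating path, so Theorem \ref{main_label} contains Theorem \ref{lm}.
It does not give a new proof of Theorem \ref{lm}, which we use.
We do not use the theorems of \cite{cs,bpp}.
We do not know whether the hypothesis on linked cliques can be dropped when labels are present.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects standard facts.
Section \ref{sec:networks} introduces networks, which are digraphs whose edges stand for one-way two-terminal digraphs.
Most of the paper concerns networks of bounded independence number.
In Section \ref{sec:tidy} we order the vertices of such a network so that few edges go backwards and the backward edges of large capacity lie along paths.

The main difficulty comes from the forward edges.
In a tournament they are determined by the backward edges, and the ordered tournament can be encoded by a word.
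Here they form a structure of their own.
We handle it in an ultraproduct of the given sequence, whose local structure is studied in Section \ref{sec:gaps}.
Section \ref{sec:absorb} shows that local embeddings can be combined into a global one, and Section \ref{sec:wqo} constructs the local embeddings.
In Section \ref{sec:scattered} we reduce digraphs with no scattered $k$-alternating path to networks and prove Theorems \ref{main} and \ref{main_label}.

\subsection{Notation}

An edge $uv$ has tail $u$ and head $v$.
A digraph is {\it simple} if no two edges have the same tail and the same head.
Adjacency, cliques, independent sets, connectivity, components and blocks refer to the underlying graph, and $\alpha(D)$ is the independence number.
An edge {\it enters} a set $A$ if its head is in $A$ and its tail is not.
A sequence $v_1,\ldots,v_m$ of distinct vertices is {\it transitive} if $v_iv_j$ is an edge whenever $i<j$.
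By Ramsey's theorem, when $\alpha(D)$ is bounded, every sufficiently large set of vertices contains a transitive sequence of any prescribed length.

\section{Preliminaries on well-quasi-ordering}\label{sec:prelim}

To {\it attach} a digraph $B$ at a vertex $v$ is to identify $v$ with one vertex of a disjoint copy of $B$.

\begin{lemma}\label{closure}
Let $\A$ and $\B$ be well-behaved classes, and let $s$ be a positive integer.
Then the following classes are well-behaved.
\begin{enumerate}
\item $\A\cup\B$.
\item The disjoint unions of members of $\A$.
\item The digraphs $D$ such that $D-X\in\A$ for some set $X$ of at most $s$ vertices.
\item The digraphs obtained from a member of $\A$ by attaching any number of members of $\B$ at each of its vertices.
\end{enumerate}
\end{lemma}

\begin{pf}
Statement 1 is clear, and Statement 2 follows from Higman's Lemma \cite{h}.
For Statement 3, enumerate $X$ and pass to a subsequence along which $|X|$ is constant and the labels and edge multiplicities within $X$ are nondecreasing.
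Then add to the label of each other vertex its numbers of edges to and from each vertex of $X$.
For Statement 4, note that the labelled members of $\B$ with one distinguished vertex are well-quasi-ordered, since that vertex can be marked by a label.
Add to the label of each vertex the list of digraphs attached at it, and order such lists by Higman's Lemma.
\end{pf}

A {\it down-set} of $Q$ is a subset that contains $z$ whenever it contains some $z'\geq z$.

\begin{lemma}\label{wqo}
Let $Q$ be a well-quasi-order.
\begin{enumerate}
\item Every down-set has a finite set of {\em obstructions}: it consists of the elements that are above none of them. Every nonempty family of down-sets has a minimal member.
\item Let $(z_i)_{i\in I}$ be a family in $Q$, and let $\V$ be an ultrafilter on $I$. Then for $\V$-almost all $i$, we have $z_i\leq z_j$ for $\V$-almost all $j$.
\end{enumerate}
\end{lemma}

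\begin{pf}
Statement 1 is standard \cite{h}.
If Statement 2 fails, then the indices $i$ that violate it form a member of $\V$.
From this member we can successively choose $i_1,i_2,\ldots$ with $z_{i_s}\not\leq z_{i_t}$ for all $s<t$, a contradiction.
\end{pf}

\section{Networks}\label{sec:networks}

An {\it ear} is a connected digraph $F$ with two distinct vertices, a {\it tail} of in-degree zero and a {\it head} of out-degree zero, such that every thread between them is a directed path.
Its {\it capacity} $\mu(F)$ is the maximum number of edge-disjoint threads between them.
The other vertices of an ear carry labels from a quasi-order.
We write $F\leq F'$ if some strong immersion embedding of $F$ in $F'$ respects the labels and maps tail to tail and head to head.

A {\it network} is a simple digraph $G$ with an ear $F(e)$ for each edge $e$.
We write $\mu(e)=\mu(F(e))$.
The {\it expansion} of $G$ is obtained by replacing each edge $uv$ by a copy of $F(uv)$ with tail $u$ and head $v$.

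A {\it bundle of size $m$} from $x$ to $y$ is a list of $m$ directed paths from $x$ to $y$; these have no edges if $x=y$.
A {\it route} for an ear $F$ from $x$ to $y$ in a network consists of
\begin{itemize}
\item one or two edges $e$ with $F\leq F(e)$, called the {\it carriers},
\item a bundle of size $|E(F)|$ from $x$ to the tail of the first carrier, and one of the same size from the head of the last carrier to $y$, and
\item if there are two carriers, a {\it middle bundle} of size $\mu(F)$ from the head of the first to the tail of the second.
\end{itemize}
Let $G$ and $G'$ be networks with vertex-labellings $\phi$ and $\phi'$.
A {\it model} of $G$ in $G'$ is an injection $f:V(G)\to V(G')$ with $\phi(v)\leq\phi'(f(v))$ for all $v$, together with a route for $F(uv)$ from $f(u)$ to $f(v)$ for each $uv\in E(G)$, such that the following hold.
\begin{itemize}
\item[(M1)] The carriers are all distinct, and none lies on a path of a bundle.
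\item[(M2)] Each edge $e$ of $G'$ lies on at most $\mu(e)$ paths of the bundles, counted with multiplicity.
\item[(M3)] A walk that follows a route, using one path from each of its bundles, has no internal vertex in $f(V(G))$.
\end{itemize}
We again call the vertices in $f(V(G))$ branch vertices.
Whenever we concatenate paths, we tacitly shorten the resulting walk to a path.

The use of two carriers in the next lemma is taken from the treatment of loose blocks in \cite{lm}.

\begin{lemma}\label{expand}
A model of $G$ in $G'$ yields a label-respecting strong immersion embedding of the expansion of $G$ in the expansion of $G'$.
\end{lemma}

\begin{pf}
By (M2), the paths of all bundles lift to edge-disjoint directed paths in the expansion of $G'$.
By (M1), they use no edge of the ear of a carrier.
Let $F=F(uv)$.
If its route has one carrier, embed $F$ in the ear of that carrier.

Suppose that it has two carriers, and let $\eta_1,\eta_2$ embed $F$ in their ears.
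By Menger's theorem there is a partition $(X,Y)$ of $V(F)$, with $u\in X$ and $v\in Y$, that is crossed by exactly $\mu(F)$ edges.
These edges $x_iy_i$, where $x_i\in X$, lie on edge-disjoint directed paths $P_i$ from $u$ to $v$, one on each.
Embed $F[X]$ by $\eta_1$ and $F[Y]$ by $\eta_2$.
Map $x_iy_i$ to the concatenation of the $\eta_1$-image of the part of $P_i$ from $x_i$ to $v$, the $i$-th path of the middle bundle, and the $\eta_2$-image of the part of $P_i$ from $u$ to $y_i$.

In both cases, move the images of $u$ and $v$ to $f(u)$ and $f(v)$, prolonging the images of their incident edges by distinct paths of the first and last bundles.
The resulting paths are edge-disjoint, and by (M3) none has a branch vertex in its interior.
\end{pf}

\section{Tidy orderings}\label{sec:tidy}

For a network $G$, let $\hat G$ be the digraph obtained by replacing each edge $e$ by $\mu(e)$ parallel edges.
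For $A\subseteq V(G)$, let $d(A)$ be the number of edges of $\hat G$ entering $A$.
The function $d$ is submodular.
A set $K$ is {\it $c$-connected} if for all distinct $u,v\in K$ there are $c$ edge-disjoint directed paths from $u$ to $v$ in $\hat G$.
We say that $G$ is {\it $(k,h)$-free} if $\alpha(G)\leq k$ and $\vec K_h$ has no strong immersion embedding in $\hat G$.
In this section, ``bounded'' means bounded in terms of $k$ and $h$, and also of $c$ in Lemma \ref{chain}.

Suppose that $V(G)$ is linearly ordered from left to right.
An edge is {\it forward} if its tail is left of its head, and is a {\it back edge} otherwise.
A {\it position} is an initial segment, and the back edges entering it are said to {\it cross} it.
A position is {\it in} an interval if it contains some but not all vertices of the interval.

A sequence $x_1,\ldots,x_r$ is a {\it $b$-spine} if for each $i<r$ there is an edge $x_{i+1}x_i$ of capacity at least $b$, and the other edges $x_jx_l$ with $l\leq i<j$ have total capacity at most $b$.
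The edges $x_{i+1}x_i$ are its {\it links}, and the edges $x_jx_l$ with $j>l+1$ are its {\it chords}.
An ordering is {\it $(b,g,w)$-tidy} if the following hold.
\begin{itemize}
\item[(T1)] At most $w$ edges of $G$ cross any position, and among any $w$ vertices some two are joined by a forward edge.
\item[(T2)] If $A\subseteq A'$ are positions with $d(A)=d(A')\leq g$ and no position between them has a smaller value of $d$, then $d(B)\geq d(A)$ for every set $B$ with $A\subseteq B\subseteq A'$.
\item[(T3)] Every interval in which there is no position with $d\leq g$ can be partitioned into at most $w$ intervals that are $b$-spines.
\end{itemize}

The goal of this section is Lemma \ref{tidy}, which provides tidy orderings.
For tournaments, (T1) is due to Chudnovsky, Fradkin and Seymour \cite{cfs}, and (T2) is the linkedness used in \cite{cs}.
Condition (T3) is a directed counterpart of the path-like structure of graphs with an excluded strong immersion \cite{dw}.

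\begin{lemma}\label{chain}
Let $G$ be a network with $\alpha(G)\leq k$, and let $c$ be a positive integer.
\begin{enumerate}
\item If each member of a family of subsets of $V(G)$ has at most $c$ in-neighbors outside itself, then the union of the family is the union of boundedly many members.
\item There is a chain $\emptyset=A_0\subset\cdots\subset A_r=V(G)$ such that each $d(A_i)$ is bounded and each {\em layer} $A_i-A_{i-1}$ is $c$-connected.
\end{enumerate}
\end{lemma}

\begin{pf}
Take a minimal subfamily with the same union, and choose from each member a vertex that is in no other member.
These vertices contain no transitive sequence of length $c+2$, since the member containing its last term would have $c+1$ outside in-neighbors.
This proves Statement 1.

Apply Statement 1 to complements, with all edges reversed.
It shows that any intersection of sets with $d<c$ is the intersection of boundedly many of them, so $d$ is bounded on such intersections.
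By Statement 1 again, $d$ is bounded on all unions of such intersections.
These unions form a lattice of sets.
No set with $d<c$ splits a layer of a maximal chain in this lattice, so Statement 2 follows from Menger's theorem.
\end{pf}

\begin{lemma}\label{essential}
For every $h$ there is a positive integer $\theta$ such that every transitive sequence $v_1,\ldots,v_\theta$ in a $(k,h)$-free network $G$ has a term $x\neq v_1,v_\theta$ for which $\hat G-x$ does not contain $\theta$ edge-disjoint directed paths from $v_\theta$ to $v_1$.
\end{lemma}

\begin{pf}
Let $\theta$ be a large multiple of six, and suppose that no term has this property.
Give each vertex in the middle third $X$ of the sequence capacity $\theta/2$.
A cut between $v_\theta$ and $v_1$ contains two vertices of $X$ or at least $\theta$ edges of $\hat G$.
Hence there are $\theta$ edge-disjoint directed paths from $v_\theta$ to $v_1$ such that each vertex of $X$ is missed by at least half of them.
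By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{kst}, some $h^2$ of the paths miss a common set $X'\subseteq X$ of size $h$.

For each ordered pair $x,y$ of distinct vertices of $X'$, take the edges $xv_j$ and $v_jv_\theta$, one of these paths, and the edges $v_1v_i$ and $v_iy$, where $v_i\neq v_1$ is in the first third and $v_j\neq v_\theta$ is in the last third.
As $\theta$ is large, we can use different paths and indices for different pairs, and keep the added edges off the $h^2$ paths.
This gives a strong immersion embedding of $\vec K_h$, a contradiction.
\end{pf}

Fix this $\theta$.
A {\it barrier} is a pair $(A,x)$ with $x\notin A$ such that fewer than $\theta$ edges of $\hat G-x$ enter $A$.
Write $u\preceq v$ if no barrier $(A,x)$ has $v\in A$ and $u\notin A\cup\{x\}$.
This relation is reflexive but need not be transitive.
Reversing all edges reverses it.
The first and last terms $u,v$ of a transitive sequence of length $\theta+3$ satisfy $u\preceq v$.

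\begin{lemma}\label{spines}
Let $K$ be a $4\theta$-connected set in a $(k,h)$-free network $G$.
Then there are a bounded set $Z\subseteq V(G)$ and boundedly many sets $X_i=L_i'-L_i$ covering $K$ such that for each $i$,
\begin{enumerate}
\item no edge of $G-Z$ enters $L_i$ or $L_i'$, and
\item $G[X_i-Z]$ has an ordering that is a concatenation of boundedly many $2\theta$-spines and in which at most $2\theta$ edges cross any position.
\end{enumerate}
\end{lemma}

\begin{pf}
For $s,t\in K$, let $X(t,s)=\{y\in V(G):t\preceq y\preceq s\}$.

\claim{1} Boundedly many of the sets $X(t,s)$ cover $K$.

\pfclaim{1}
By symmetry it suffices to find a bounded set $R\subseteq K$ such that each $y\in K$ has $t\preceq y$ for some $t\in R$.
Chv\'atal and Lov\'asz \cite{cl} proved that every digraph has an independent set from which every vertex can be reached in at most two steps.
Apply this to the relation $\preceq$ on $K$.
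The resulting set $R_0$ contains no transitive sequence of length $\theta+3$, so it is bounded.

Fix $t\in R_0$.
For each $y\in K$ that is reached from $t$ in two steps and has $t\not\preceq y$, choose $z(y)\in K$ with $t\preceq z(y)\preceq y$.
It suffices to show that $z$ takes boundedly many values, since we may add them to $R_0$.
Otherwise there is a transitive sequence $y_1,\ldots,y_{\theta+3}$ on which $z$ is injective.
Take a barrier $(A,x)$ with $y_{\theta+3}\in A$ and $t\notin A\cup\{x\}$.
At least two terms $y_i$ are in $A$, and one of them has $z(y_i)\neq x$.
Then $z(y_i)\in A$, contrary to $t\preceq z(y_i)$.
\qedclaim

Both conclusions survive the addition of boundedly many vertices to $Z$.
So it suffices to treat one set $X=X(t,s)$.
We have $X=L'-L$, where $L=\{y:t\not\preceq y\}$ and $L'=\{y:y\preceq s\}$.
The set $L$ is the union of the sets $A$ over all barriers $(A,x)$ with $t\notin A\cup\{x\}$.
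By Lemma \ref{chain}, it has boundedly many outside in-neighbors.
Symmetrically, $V(G)-L'$ has boundedly many outside out-neighbors.
Put all these neighbors in $Z$.
Then Statement 1 holds.

Let $S$ be the set of $x\in X-\{s,t\}$ for which there is a barrier $(A_x,x)$ with $t\in A_x$ and $s\notin A_x$.
Suppose that $X-(S\cup\{s,t\})$ contains a transitive sequence $v_1,\ldots,v_\theta$.
By Lemma \ref{essential}, some internal term $x$ has a barrier $(A,x)$ with $v_1\in A$ and $v_\theta\notin A$.
Since $t\preceq v_1$ and $v_\theta\preceq s$, we get $t\in A$ and $s\notin A$, so $x\in S$, a contradiction.
Hence $X-S$ is bounded, and we add it to $Z$.

We may assume that $S\neq\emptyset$, so $s\neq t$.
Fix $4\theta$ edge-disjoint directed paths from $s$ to $t$ in $\hat G$.
Call one of them {\it regular at} $x\in S$ if it enters $A_x$ only from $x$.
Such a path contains $x$, and its vertices in $A_x$ are exactly those after $x$.
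Fewer than $\theta$ of the paths are not regular at $x$, so for any three vertices of $S$ some path is regular at all three.
It follows that $S$ can be listed as $x_1,\ldots,x_r$ so that $x_j\in A_{x_i}$ if and only if $j<i$.
For each $i$, the edges $x_jx_l$ with $l<i<j$ have total capacity less than $\theta$.
So the edges $x_jx_l\neq x_{i+1}x_i$ with $l\leq i<j$ have total capacity less than $2\theta$.

For each $i<r$, more than $2\theta$ paths are regular at both $x_i$ and $x_{i+1}$.
Each has a subpath from $x_{i+1}$ to $x_i$ with no internal vertex in $S$.
If this subpath avoids $Z$, then by Statement 1 it lies in $X-Z\subseteq S$, so it is a single edge.
On each of the $4\theta$ paths, at most $2|Z|$ such subpaths meet $Z$.
Therefore, for all but at most $8\theta|Z|$ indices $i$, there is an edge $x_{i+1}x_i$ of capacity at least $2\theta$.
The ordering induced on $S-Z=X-Z$ satisfies Statement 2.
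\end{pf}

\begin{lemma}\label{tidy}
For all $k,h$ there are positive integers $b,g,w$ such that every $(k,h)$-free network has a $(b,g,w)$-tidy ordering.
\end{lemma}

\begin{pf}
Let $b=2\theta$, and let $g$ be the bound in Statement 2 of Lemma \ref{chain} for $c=4\theta$.
Let $G$ be $(k,h)$-free.
If every ear is replaced by a single edge, then the network is still $(k,h)$-free and its $b$-spines are single vertices.
By Lemma \ref{spines} its $4\theta$-connected sets are bounded.
So Lemma \ref{chain} gives an ordering $\sigma$ of $V(G)$ in which boundedly many edges of $G$ cross any position.

Return to the original ears.
Among the chains $\emptyset=A_0\subset\cdots\subset A_r=V(G)$ with $4\theta$-connected layers and all $d(A_i)\leq g$, choose one that maximizes $\sum_{j=0}^g n_j$, where $n_j$ is the number of members with $d\leq j$.

\claim{1} For $s<t$, the minimum of $d(B)$ over $A_s\subseteq B\subseteq A_t$ is attained by a member of the chain.

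\pfclaim{1}
Suppose not, and let $B$ attain the minimum.
Replace $A_s,\ldots,A_t$ by the sets $A_i\cap B$ and $A_i\cup B$ for $s\leq i\leq t$.
We obtain a chain whose layers are subsets of the old layers.
By submodularity, $d(A_i\cap B)$ and $d(A_i\cup B)$ are at most $d(A_i)$.
Any $m$ of the old sets produce at least $m$ new sets, because at each step the intersection or the union grows, and only $B$ can be of both kinds.
So no $n_j$ decreases, while $n_{d(B)}$ increases, a contradiction.
\qedclaim

We list the layers in order.
However the layers are ordered internally, the positions with $d\leq g$ are exactly the sets $A_i$, by maximality.
So (T2) holds.

Apply Lemma \ref{spines} to a layer $K=A_j-A_{j-1}$.
Cut $\sigma$ into intervals just before and just after each vertex of $Z$.
Put two vertices of $K$ in the same {\it part} if they lie in the same interval and in the same sets $L_i,L_i'$.
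There are boundedly many parts.
Order them first by their intervals, and then by decreasing number of sets $L_i,L_i'$ containing them.
Edges between different parts in one interval are forward, so boundedly many back edges join different parts.

A part $P$ that is not a single vertex of $Z$ is contained in some $X_i-Z$, and we give it the induced ordering.
The set $P$ is a Boolean combination of boundedly many sets, each entered by boundedly many edges of $G-Z$.
The links of a spine form a directed path, so each spine of $X_i-Z$ meets $P$ in boundedly many runs of consecutive vertices.
This proves (T3).

An edge crossing a position in $K$ enters $A_{j-1}$ or $A_j$, or joins two parts, or lies within one part.
So boundedly many edges cross any position.
Finally, a large set of vertices contains a large clique, and not all edges between the left and right halves of this clique can be back edges.
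This proves (T1).
\end{pf}

\section{Gaps}\label{sec:gaps}

From here until Theorem \ref{networks}, fix $b,g,w$, a well-quasi-ordered set $\E$ of ears, and nonnull networks $G_1,G_2,\ldots$ with ears in $\E$ and with $(b,g,w)$-tidy orderings.
Fix a nonprincipal ultrafilter on $\mathbb N$, to which ``almost all $n$'' refers, and let $G$ be the ultraproduct of the $G_n$.

Thus a vertex $x$ of $G$ is a sequence of vertices $x_n\in V(G_n)$, taken up to agreement for almost all $n$, and likewise for edges.
A set $X$ is {\it internal} if there are sets $X_n$ such that $X$ consists of the $x$ with $x_n\in X_n$ for almost all $n$.
Paths, intervals and positions of $G$ are always internal, and a subscript $n$ denotes a representative in $G_n$.
We use two standard facts \cite{ck}.
The first is \L o\'s's theorem: a first-order statement about internal objects holds if and only if it holds for their representatives for almost all $n$.
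The second is {\it saturation}: countably many internal sets with the finite intersection property have a common element.
Capacities in $G$ that are not ordinary integers are all denoted by $\infty$.

A {\it labelling} $\phi$ is a sequence of maps $\phi_n:V(G_n)\to Q$ into some well-quasi-order $Q$.
For $z\in Q$, we write $z\leq\phi(x)$ if $z\leq\phi_n(x_n)$ for almost all $n$.
We define $F\leq F(e)$ for $F\in\E$ similarly.
By Lemma \ref{wqo}, for any vertex $x$ and edge $e$ of $G$,
\begin{equation}\label{self}
\phi_n(x_n)\leq\phi(x),\qquad F(e_n)\leq F(e),\qquad \mu(e_n)\leq\mu(e)\qquad\mbox{for almost all }n.
\end{equation}
Models of finite networks in $G$ are defined as before.
Such a model gives a model in $G_m$ for almost all $m$.

A {\it gap} $\xi$ is a nonempty initial segment of $V(G)$ with no last vertex.
It is not internal, and its complement is nonempty and has no first vertex.
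The vertices of $\xi$ are {\it left of} $\xi$, and the others are {\it right of} $\xi$.
A {\it neighborhood} of $\xi$ is an interval with vertices on both sides; we also say that $\xi$ is {\it in} such an interval.
A {\it jump} of $\xi$ is a back edge with one end on each side of $\xi$.
By (T1) there are at most $w$ jumps.
We will often use the following.
\begin{itemize}
\item[(G1)] If an internal family of nonempty sets of vertices has a member inside every neighborhood of $\xi$, then every neighborhood contains a member entirely left of $\xi$ and a member entirely right of $\xi$.
\item[(G2)] For each position $A$, there is a neighborhood $N$ of $\xi$ such that only jumps of $\xi$ cross both $A$ and a position in $N$.
\end{itemize}
For (G1), let $x$ be left of $\xi$ and take the first $y$ such that $[x,y]$ contains a member.
If $y$ were right of $\xi$, then its predecessor would also qualify.
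The other side is symmetric.
For (G2), only finitely many edges cross $A$, and each one that is not a jump has both ends on one side of $\xi$.

A {\it type} is an ultrafilter in the Boolean algebra of internal subsets of $V(G)$.
The types form a compact Hausdorff space, with basic open sets $\{p:P\in p\}$.
We identify vertices with principal types.
Each nonprincipal type is {\it at} a unique gap, meaning that it contains all neighborhoods of that gap.
An internal set belongs to a type at $\xi$ if and only if it meets every neighborhood of $\xi$.
{\it Edge types} are defined in the same way on $E(G)$, and each has a tail type and a head type.

Let $N^+(u)$ and $N^-(u)$ be the sets of out-neighbors and in-neighbors of $u$ along forward edges.
For a positive integer $c$, write $u\Rightarrow_c v$ if, after deleting the edges of any $c$ directed paths and any at most $c$ vertices other than $u$ and $v$, there is still a directed path of forward edges from $u$ to $v$.
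This relation is internal and reflexive.
For types $p$ and $q$, write $p\sq q$ if for all $c$, $P\in p$ and $P'\in q$ there are $u\in P$ and $v\in P'$ with $u\Rightarrow_c v$.
The relation $\sq$ is reflexive, and it is closed in the product topology.

\begin{lemma}\label{compare}
Let $q$ be a type at $\xi$.
If $N^+(u)\in q$ then $u\sq q$, and if $N^-(u)\in q$ then $q\sq u$.
Moreover, there is $P_q\in q$ such that $N^+(u)\in q$ for all $u\in P_q$ left of $\xi$, and $N^-(u)\in q$ for all $u\in P_q$ right of $\xi$.
\end{lemma}

\begin{pf}
Let $N^+(u)\in q$ and $P\in q$.
The set $P\cap N^+(u)$ is infinite, so by (T1) it contains arbitrarily long transitive sequences of forward edges.
The last term $v$ of a long one is reached from $u$ by more than $3c$ forward paths of length two, so $u\Rightarrow_c v$.
The second assertion is symmetric.
For the last, take a maximal set $S$ that spans no forward edge and consists of vertices $u$ with $N^+(u)\cup N^-(u)\notin q$.
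It is finite by (T1).
Let $P_q$ be the set of vertices outside $S$ that are joined to $S$ by no forward edge.
\end{pf}

\begin{lemma}\label{trans}
Let $p\sq q$.
\begin{enumerate}
\item For all $c$ and $P\in p$, there is $u\in P$ with $\{v:u\Rightarrow_c v\}\in q$.
\item If $q$ is nonprincipal and $q\sq r$, then $p\sq r$.
\end{enumerate}
\end{lemma}

\begin{pf}
Statement 1 is clear for principal $q$, so let $q$ be at $\xi$.
The set of $v$ with $u\Rightarrow_c v$ for some $u\in P$ belongs to $q$.
By (G1) and Lemma \ref{compare}, there are distinct $v_1,v_2,\ldots$ with $N^+(v_i)\in q$, and $u_i\in P$ with $u_i\Rightarrow_c v_i$.
By Ramsey's theorem we can choose $4c+2$ indices for which the $u_i$ are all equal or are pairwise joined by forward edges.
Let $u$ be the leftmost of these $u_i$, and let $v$ be in all the corresponding sets $N^+(v_i)$.
Deleting $c$ paths and $c$ vertices destroys one of $uu_i$, $u_i$, $v_i$, $v_iv$ for at most $4c$ indices.
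Hence $u\Rightarrow_c v$, and Statement 1 follows.

For Statement 2, take $u$ as in Statement 1.
Since $q$ is nonprincipal, repeated use of Statement 1 gives distinct $v_0,\ldots,v_c$ with $u\Rightarrow_c v_i$ and $\{x:v_i\Rightarrow_c x\}\in r$.
Every $x$ in all these sets has $u\Rightarrow_c x$.
\end{pf}

So $\sq$ is a quasi-ordering of the types at $\xi$.
Its equivalence classes are the {\it colors} of $\xi$.
When a color appears on one side of $\sq$, it stands for any of its types.

\begin{lemma}\label{colors}
A gap $\xi$ has finitely many colors.
There is an internal map $\chi_\xi$ from a neighborhood of $\xi$ to its colors such that the following hold for all colors $a,a'$.
\begin{enumerate}
\item The types of color $a$ contain $\chi_\xi^{-1}(a)$. If $\chi_\xi(u)=a$, then $u\sq a$ when $u$ is left of $\xi$, and $a\sq u$ when $u$ is right of $\xi$.
\item If $p\sq q$ are any types with $\chi_\xi^{-1}(a)\in p$ and $\chi_\xi^{-1}(a')\in q$, then $a\sq a'$.
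\item If $\chi_\xi(u)=a$ and $u$ is left of $\xi$, then for each $c$ there is a neighborhood of $\xi$ in which every $v$ with $\chi_\xi(v)=a$ satisfies $u\Rightarrow_c v$.
\end{enumerate}
\end{lemma}

\begin{pf}
Suppose that $p$ and $q$ are at $\xi$ and $P_q\in p$.
By (G1), $p$ is a limit of vertices of $P_q$ from each side of $\xi$.
Since $\sq$ is closed, $p\sq q\sq p$.
By compactness, there are finitely many sets $P_q$ such that each type at $\xi$ contains one of them.
So there are finitely many colors, and these sets cover a neighborhood of $\xi$.
Let $\chi_\xi(u)$ be the color of the first of these $q$ with $u\in P_q$.
Statement 1 follows from Lemmas \ref{compare} and \ref{trans}.

If Statement 2 failed for $a,a'$ inside every neighborhood, then compactness would give types $p\sq q$ at $\xi$ of colors $a$ and $a'$, a contradiction.
So it holds after we shrink the domain of $\chi_\xi$.
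If Statement 3 failed, then some type of color $a$ would contain $\{v:u\not\Rightarrow_c v\}$, contrary to $u\sq a$.
\end{pf}

We turn to the back edges.
Let $d_\xi(A)$ be the total capacity of the edges that cross the position $A$ and are not jumps of $\xi$.
The {\it level} $\ell(\xi)$ is the least integer $m$ such that every neighborhood of $\xi$ has a position with $d_\xi=m$; it is $\infty$ if there is no such integer.
A position $A$ is {\it admissible} for $\xi$ if $d_\xi(A)\leq d_\xi(B)$ for all positions $B$ between $A$ and $\xi$.
Admissible positions occur arbitrarily close to $\xi$ on both sides, and by (G1) they satisfy $d_\xi(A)\leq\ell(\xi)$.

A {\it spine neighborhood} of $\xi$ is a neighborhood that is a $b$-spine and contains no end of a jump.
Given one, by (G2) the edges counted by $d_\xi(A)$ for $A$ close to $\xi$ are one link and some chords.

\begin{lemma}\label{flow}
Suppose that $\xi$ has a spine neighborhood.
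Let $A\subset A'$ be positions sufficiently close to $\xi$, and let $m\geq b$ be an integer with $d_\xi(B)\geq m$ for all positions $A\subseteq B\subseteq A'$.
Then there are $m$ directed paths of links and chords, each starting with an edge crossing $A'$ and ending with an edge crossing $A$, that together use each edge $e$ at most $\mu(e)$ times, with equality for every chord crossing $A$ or $A'$.
\end{lemma}

\begin{pf}
Put flow $\mu(e)$ on each chord $e$ that crosses one of the positions $B$.
Put on the link at $B$ the amount that makes the total across $B$ equal to $m$.
This amount is nonnegative since $m\geq b$, and is within the capacity since $d_\xi(B)\geq m$.
Flow is conserved at each vertex of $A'-A$, so it decomposes into the required paths.
\end{pf}

For each gap $\xi$ we now fix a neighborhood $Z_\xi$ and a finite list $\P_\xi$ of directed paths.
We require that $\chi_\xi$ is defined on $Z_\xi$ and that $Z_\xi$ contains no end of a jump.
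If $\ell(\xi)=\infty$, then $\P_\xi$ is empty.
Otherwise we require that $d_\xi\geq\ell(\xi)$ at all positions in $Z_\xi$, and that $\P_\xi$ consists of $\ell(\xi)$ paths that avoid the jumps, each cross every position in $Z_\xi$, and together use each edge $e$ at most $\mu(e)$ times.

Such paths exist.
If positions with $d\leq g$ occur in every neighborhood, apply (T2) and Menger's theorem to two nearby positions with $d_\xi=\ell(\xi)$, one on each side, and discard the paths that use jumps.
If not, then $\xi$ has a spine neighborhood by (T3), and Lemma \ref{flow} applies with $m=\ell(\xi)$.

When $\ell(\xi)$ is finite, the admissible positions in $Z_\xi$ are those with $d_\xi=\ell(\xi)$.
Each path of $\P_\xi$ enters such a position exactly once and never leaves it.
Each edge $e$ crossing it, other than a jump, lies on exactly $\mu(e)$ of the paths.

\section{Absorbing gaps}\label{sec:absorb}

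A {\it cell around} $\xi$ is an interval $Y=A'-A$, where $A$ and $A'$ are admissible positions in $Z_\xi$ to the left and right of $\xi$.
Its {\it exits} are the back edges from $Y$ to $A$, and its {\it entrances} are the back edges from $V(G)-A'$ to $Y$.
There are finitely many of each.

A {\it local model} of $Y_n$ consists of a model $f$ of $G_n[Y_n]$ in $G[Y]$ and a {\it half-route} in $G[Y]$ for each exit and entrance.
For an exit $e=uv$, the half-route consists of a carrier $e'$ with $F(e_n)\leq F(e')$, a bundle of size $|E(F(e_n))|$ from $f(u_n)$ to the tail of $e'$, and a bundle of size $\mu(e_n)$ from the head of $e'$ to $u$, where $u$ is not a branch vertex.
For an entrance the definition is the mirror image.
We require (M1)--(M3) for the routes and half-routes together.

Let $\phi$ be a labelling.
A gap $\xi$ is {\it $\phi$-absorbing} if the following holds for every cell $Y$ around $\xi$ inside some fixed neighborhood, and for almost all $n$.
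For every neighborhood $N$ of $\xi$, there is a local model $f$ of $Y_n$, with respect to $\phi$, such that
\begin{itemize}
\item $f$ preserves $\chi_\xi$, and $f(Y_n)$ lies in $N$ and left of $\xi$, and
\item every forward edge used has both ends in $N$ or lies on a path of $\P_\xi$.
\end{itemize}

Let $c_n=|V(G_n)|+5\sum_{e\in E(G_n)}|E(F(e))|$.
This bounds the total number of branch vertices, carriers and paths in a model or local model of a part of $G_n$.
So once we know that $u\Rightarrow_{c_n}v$, a required bundle from $u$ to $v$ can be left until the end of the construction.
Its paths are then chosen one at a time, avoiding all edges used so far and all branch vertices other than $u$ and $v$.
They stay in the interval $[u,v]$.
We call such bundles {\it greedy}.

The next lemma is the main step of the proof.
Compactness alone gives a partition into finitely many cells and single vertices.
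The problem is that the forward edges between cells must survive when the vertices of each cell are moved toward its gap.
We achieve this with two sweeps in opposite directions.

\begin{lemma}\label{global}
Let $I$ be an interval of $G$ in which every gap is $\phi$-absorbing, and let $X\subseteq I$ be finite.
Then for almost all $n$ there is a model $f$ of $G_n[I_n]$ in $G[I]$ with $f(x_n)=x$ for all $x\in X$.
\end{lemma}

\begin{pf}
The first sweep partitions $I$ from left to right, by transfinite recursion, into a well-ordered family of {\it stages}.
It assigns to each $y\in I$ a vertex or color $\rho(y)$ with $\rho(y)\sq y$.
Let $O\neq I$ be the union of the stages chosen so far.
\begin{itemize}
\item If $O$ is empty or has a last vertex, then the next stage consists of the first vertex $y$ of $I-O$, and $\rho(y)=y$.
\item Otherwise $O$ ends at a gap $\xi$. Choose a neighborhood $N_\xi\subseteq (I-X)\cap Z_\xi$ that is small enough for the definition of an absorbing gap and for Claim 1 below. Choose an admissible position $A_\xi$ in $N_\xi$ right of $\xi$. The next stage is $A_\xi-\xi$, and $\rho=\chi_\xi$ on it.
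\end{itemize}

Let $a$ be a vertex or a color, and let $a'$ be a vertex or a color of a gap $\xi$.
An ear $F\in\E$ is {\it supplied from $a$ to $a'$} if there is a nonprincipal edge type $\varepsilon$ such that
\begin{itemize}
\item $\varepsilon$ contains the set of forward edges $e$ with $F\leq F(e)$,
\item the head type of $\varepsilon$ is the vertex $a'$ or has color $a'$, and in the latter case $\varepsilon$ contains the set of edges on no path of $\P_\xi$, and
\item the tail type $r$ of $\varepsilon$ satisfies $a\sq r$, and $r$ is either nonprincipal or a vertex with $\rho(r)=a$.
\end{itemize}
The ears supplied from $a$ to $a'$ form a down-set.

\claim{1} $N_\xi$ can be chosen so that for every forward edge $yy'$ on no path of $\P_\xi$ with $y\in O$ and $y'\in N_\xi$, every $F\leq F(yy')$ is supplied from $\rho(y)$ to $\chi_\xi(y')$.

\pfclaim{1}
Suppose not.
For each neighborhood $i\subseteq Z_\xi$ of $\xi$, choose a counterexample $e_i=y_iy_i'$, $F_i$ with $y_i'\in i$.
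Let $\V$ be an ultrafilter on these neighborhoods that contains $\{i:i\subseteq N\}$ for every neighborhood $N$.
In this proof, limits and ``almost all'' refer to $\V$.
Let $\varepsilon=\lim e_i$ and $r=\lim y_i$.
The head type of $\varepsilon$ is at $\xi$, so $\varepsilon$ is nonprincipal, and the color of this head type is $\chi_\xi(y_i')$ for almost all $i$.
By Lemma \ref{wqo}, $\{e:F_i\leq F(e)\}\in\varepsilon$ for almost all $i$.
If $r$ is a vertex, then $y_i=r$ for almost all $i$, and $\varepsilon$ supplies $F_i$, a contradiction.
So $r$ is nonprincipal, and it suffices to show that $\rho(y_i)\sq r$ for almost all $i$.

Represent each value of $\rho$ by one type, and let $p_i$ represent $\rho(y_i)$.
Let $p=\lim p_i$.
Since $\sq$ is closed, $p\sq r$.
We are done if $p_i$ is constant on a member of $\V$, so assume that it is not.
Then $p$ is nonprincipal.
Also, no single stage contains almost all $y_j$, since $\rho$ takes finitely many values on a stage.
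The stages are well-ordered.
So by Lemma \ref{wqo}, for almost all $i$, almost all $y_j$ lie in later stages than $y_i$.
For such $i$, the position at the end of the stage of $y_i$ belongs to $p_i$ and not to $p$.
Moreover, almost all $p_i$ contain the set $P_p$ of Lemma \ref{compare}.
Hence almost all $p_i$ are limits of vertices of $P_p$ that are left of the gap of $p$, and so $p_i\sq p$.
Lemma \ref{trans} gives $p_i\sq r$.
\qedclaim

\claim{2} If a stage begins at a gap $\xi$, then arbitrarily close to $\xi$ on its left there are positions admissible for $\xi$ that are ends of stages.

\pfclaim{2}
Ends of stages occur arbitrarily close to $\xi$ on its left.
Take an admissible position $A$ between $\xi$ and the end of an earlier stage in $Z_\xi$.
If $A$ is not the end of a stage, then it lies between $\xi'$ and $A_{\xi'}$ for a stage beginning at a gap $\xi'$ in $Z_\xi$.
Every jump of $\xi$ is a jump of $\xi'$.
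So on the positions in $Z_{\xi'}$, the function $d_\xi$ equals $d_{\xi'}$ plus a constant, possibly $\infty$.
Thus $d_\xi(A_{\xi'})\leq d_\xi(A)$, and $A_{\xi'}$ is admissible for $\xi$.
\qedclaim

The second sweep partitions $I$ from right to left and defines a map $\tau$.
Consider the last stage not yet covered.
If it is a single vertex $y$, make it a {\it singleton cell} and put $\tau(y)=y$.
If it begins at a gap $\xi$, choose $A$ in $N_\xi$ as in Claim 2, take the cell $A_\xi-A$, and put $\tau=\chi_\xi$ on it.
The stages are well-ordered, so this ends after finitely many steps.
Every vertex of $X$ is a singleton cell.

Call $y$ {\it settled} if it is a singleton cell or is right of the gap of its cell.
For such $y$ we have $\tau(y)=\rho(y)$.
Call a forward edge $yy'$ between different cells {\it exceptional} if some $F\leq F(yy')$ is not supplied from $\tau(y)$ to $\tau(y')$.

\claim{3} The second sweep can be performed so that there are finitely many exceptional edges, and each goes from a settled vertex to a singleton cell.

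\pfclaim{3}
First consider edges $yy'$ with $y$ settled.
If $y'$ is in a cell around $\xi'$, then $yy'$ leaves an admissible position, so it is on no path of $\P_{\xi'}$.
By Claim 1 it is not exceptional.
Suppose that infinitely many exceptional edges go from settled vertices to one singleton cell $y'$.
Then infinitely many of them have the same value $a=\tau(y)$ and lie above the same obstruction $F$ for the ears supplied from $a$ to $y'$.
Their tails are distinct, as networks are simple, and each tail $y$ satisfies $a\sq y$.
A nonprincipal limit of these edges supplies $F$, a contradiction.

Now consider the moment when the left end $A$ of the cell around $\xi$ is to be chosen.
Provisionally put $\tau=\chi_\xi$ on $N_\xi\cap A_\xi$.
The exceptional edges from this set to the cells already chosen form an internal set, since they are described by finitely many obstructions.
Only finitely many of their tails are right of $\xi$.
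By (G1), some neighborhood of $\xi$ contains none of their tails.
Choose $A$ in it.
\qedclaim

By (T1), finitely many back edges join different cells.
The following hold for almost all $n$.
The absorbing property holds for each cell that is not a singleton.
The inequalities (\ref{self}) hold for the singleton cells, the exceptional edges and the back edges between cells.
Every edge $yy'$ of $G_n$ between different cells either represents one of these finitely many edges, or is a forward edge whose ear is supplied from $\tau_n(y)$ to $\tau_n(y')$; we call the latter edges {\it ordinary}.
Fix such an $n$, and let $c=c_n$.

We embed the cells from left to right.
On reaching a cell $Y$, we first choose a carrier for each ordinary edge $yy'$ with $y'\in Y_n$.
Let $\varepsilon$ supply its ear, and let $r$ be the tail type of $\varepsilon$.
By Lemmas \ref{trans} and \ref{colors}, $f(y)\sq r$, so the edges $uv$ with $f(y)\Rightarrow_c u$ form a member of $\varepsilon$.
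We can therefore choose such a forward edge $uv$, with $F(yy')\leq F(uv)$, so that the following hold.
\begin{itemize}
\item $uv$ is not exceptional and was not chosen before.
\item Either $u=f(y)$, or $u$ is neither a singleton cell nor a branch vertex chosen so far. Indeed, if $r$ is a vertex, then it equals $f(y)$ or is right of the gap in the cell of $y$.
\item If $Y$ is a singleton, then $Y=\{v\}$. If $Y$ is a cell around $\xi$, then $uv$ is on no path of $\P_\xi$, and $v$ is in $Y$, is left of $\xi$, and has $\chi_\xi(v)=\tau_n(y')$. This uses (G1).
\end{itemize}
If $Y=\{v\}$, put $f(v_n)=v$.
Otherwise choose a neighborhood $N$ of $\xi$ that contains no end of a carrier chosen so far, and in which Statement 3 of Lemma \ref{colors} holds for the head $v$ of each new carrier.
Take a local model of $Y_n$ for this $N$.
It uses no earlier carrier, and $v\Rightarrow_c f(y')$ for each edge $yy'$ just considered.
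So the routes of the ordinary edges can be completed by greedy bundles.

For an exceptional edge $e=yy'$, use $e$ as the carrier of $e_n$.
Either $f(y_n)=y$, or $y$ is not a branch vertex and $f(y_n)\sq\tau(y)\sq y$.
So $f(y_n)\Rightarrow_c y$, and a greedy bundle completes the route.

Finally let $e$ be a back edge between two cells.
Each of these cells that is not a singleton provides a half-route for $e$.
If there are two half-routes, join their bundles of size $\mu(e_n)$ through $e$.
If there is one, use $e$ as the other carrier.
If there is none, use $e$ as the only carrier.
Discard any half-routes not needed.
Different local models lie in different cells, so after the greedy bundles are added, (M1)--(M3) hold.
\end{pf}

\section{Well-quasi-ordering networks}\label{sec:wqo}

In this section we prove that every gap is absorbing.
The argument takes the place of the theorem on words with a gap condition \cite{kr} that is used for tournaments.
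We say that $\phi$ {\it records the colors} of $\xi$ if, in some neighborhood of $\xi$, $\chi_\xi=\gamma\circ\phi$ for a map $\gamma$ on $Q$ that takes equal values on comparable elements.
When $\ell(\xi)$ is finite, a {\it piece} of $\xi$ is the interval between two consecutive admissible positions in $Z_\xi$.

\begin{lemma}\label{thin}
Suppose that $\ell(\xi)$ is finite and that $\phi$ records the colors of $\xi$.
If in some neighborhood of $\xi$ every gap in a piece is $\phi$-absorbing, then $\xi$ is $\phi$-absorbing.
\end{lemma}

\begin{pf}
Let $\P_\xi$ consist of $P_1,\ldots,P_\ell$.
The {\it ports} of a piece are the $2\ell$ edges, indexed in this way and not necessarily distinct, on which $P_1,\ldots,P_\ell$ cross its right and left ends.
The path $P_i$ misses the piece exactly when its two ports are equal.
The same definitions apply in almost every $G_n$, and they give countably many {\it finite pieces}.
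A finite piece $B$ {\it fits} a piece $B'$ of $G$ if
\begin{itemize}
\item two ports of $B$ are equal exactly when the corresponding ports of $B'$ are equal,
\item $F(e)\leq F(e')$ for corresponding ports $e$ and $e'$, and
\item the network induced on $B$ has a model in $G[B']$ that maps the ends of ports in $B$ to the corresponding ends in $B'$.
\end{itemize}
By Lemma \ref{global} and (\ref{self}), for every piece $B'$ close to $\xi$, the finite piece $B'_n$ fits $B'$ for almost all $n$.

Call a finite piece {\it recurrent} if it fits a piece in every neighborhood of $\xi$.
The pieces $B'$ such that $B_n'$ is non-recurrent for almost all $n$ form an internal family.
Suppose that it has a member in every neighborhood.
Each non-recurrent piece has a neighborhood in which it fits nothing.
By saturation, some member $B'$ close to $\xi$ lies in all these countably many neighborhoods.
But $B'_n$ fits $B'$ for almost all $n$, a contradiction.
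So some neighborhood contains no member of the family.

For colors $a,a'$, call an ear $F$ {\it available} if every neighborhood contains a forward edge $e$, on no path of $\P_\xi$, from color $a$ to color $a'$ with $F\leq F(e)$.
The available ears form a down-set, so in some neighborhood no such edge lies above one of its obstructions.

Let $Y$ be a sufficiently small cell around $\xi$.
For almost all $n$, the pieces $B_1,\ldots,B_m$ of $Y_n$, listed from left to right, are recurrent, and every forward edge between two of them has an ear that is available for the colors of its ends.
Let a neighborhood $N\subseteq Y$ be given.
We make the following choices for $t=1,\ldots,m$, always in $N$, left of $\xi$ and right of all previous choices.
They are possible by (G1), (G2) and Statement 3 of Lemma \ref{colors}.
\begin{itemize}
\item For each forward edge $yy'$ from an earlier piece to $B_t$, choose a carrier $uv$ as in the definition of an available ear, with $f(y)\Rightarrow_{c_n}u$.
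\item Choose a piece $B_t'$ that $B_t$ fits, and define $f$ on $B_t$ by the corresponding model. This map preserves colors. Take $B_t'$ so close to $\xi$ that $v\Rightarrow_{c_n}f(y')$ for the carriers just chosen, and that no port of $B_t'$ is an exit of $Y$ or a port of an earlier $B'_s$.
\end{itemize}
Greedy bundles complete the routes of the forward edges between pieces.

Let $e$ be a back edge from $B_t$ to $B_s$ with $s<t$, and let $J$ be the set of indices of the paths that use $e$ in $G_n$.
Then $|J|=\mu(e)$.
As carriers take the corresponding left port of $B_t'$ and right port of $B_s'$.
As the middle bundle take the subpaths of the $P_i$, $i\in J$, between these ports.
The subpaths miss all chosen pieces, because equalities between ports are preserved.
For the same reason, each of the two carriers lies on $P_i$ only for $i\in J$.
Different edges $e$ use edge-disjoint portions of each $P_i$.
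The half-routes are obtained in the same way, from one port and the subpaths between it and the exit or entrance.
This gives the required local model.
\end{pf}

Let $S$ be a spine neighborhood.
A chord {\it passes over} the vertices strictly between its ends and the links between its ends.
For a vertex or link $o$, let $\beta(o)\leq b$ be the total capacity of the chords passing over it.
The {\it letter} of a vertex $v$ is $(\phi(v),\beta(v))$, that of a link $e$ is $(F(e),\beta(e))$, and that of any other edge $e$ of $G[S]$ is $F(e)$.
Letters in $S_n$ are defined in the same way.
We compare only letters of the same kind, and require equal values of $\beta$.
The letters that occur in the finite spines $S_n$ then form a well-quasi-order.
For a gap $\xi$ in $S$, let $\Lambda(\xi)$ be the down-set of those letters $z$ such that every neighborhood of $\xi$ contains a vertex or edge with letter at least $z$.

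\begin{lemma}\label{deep}
Let $S$ be a spine neighborhood of $\xi$, and suppose that $\phi$ records the colors of $\xi$.
Suppose that for every integer $m$, every neighborhood of $\xi$ contains a gap $\xi'$, possibly $\xi$ itself, that has the same jumps as $\xi$ and satisfies $\Lambda(\xi')=\Lambda(\xi)$ and $\ell(\xi')\geq m$.
Then $\xi$ is $\phi$-absorbing.
\end{lemma}

\begin{pf}
In some neighborhood of $\xi$, no letter is above an obstruction for $\Lambda(\xi)$.
Let $Y=A'-A$ be a sufficiently small cell around $\xi$.
For almost all $n$, the vertices, edges, exits and entrances of $Y_n$ have letters in $\Lambda(\xi)$.
Let $m$ and $m'$ be the total capacities of the exits and of the entrances of $Y_n$.
For almost all $n$, we have $b\leq m\leq d_\xi(A)$ and $b\leq m'\leq d_\xi(A')$, and the chords among the exits and entrances have the same capacities in $G_n$ as in $G$.
Fix such an $n$, and let $c=c_n$.
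List the vertices of $Y_n$ and the links incident with them from left to right as $o_0,\ldots,o_r$.
So $o_0$ is an exit and $o_r$ is an entrance.

A {\it frame} is an interval $B'-B$ of $S$, where $B\subset B'$ are positions, whose links all have capacity at least $c$ and which has the following structure.
It contains vertices and links $o_0',\ldots,o_r'$ in this order, with the letter of $o_i'$ at least that of $o_i$.
Their deletion cuts its path of links into {\it segments} $J_0,\ldots,J_{r+1}$, with $o_i'$ between $J_i$ and $J_{i+1}$.
Each $J_i$ contains the following, in disjoint zones from left to right.
\begin{enumerate}
\item The tails of the chords passing over $o_{i-1}'$; for $i=0$, the tails of the link and chords crossing $B$.
\item A vertex $t_i$.
\item For each edge, exit or entrance $e$ of $Y_n$ that is not a link, a separate edge $e^i$ that is not a link and has $F(e)\leq F(e^i)$.
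\item A vertex $s_i$ with $t_j\Rightarrow_c s_i$ for all $j<i$.
\item The heads of the chords passing over $o_i'$; for $i=r+1$, the heads of the link and chords crossing $B'$.
\end{enumerate}

\claim{1} Every neighborhood of $\xi$ contains a frame that is left of $\xi$.

\pfclaim{1}
Take $\xi'$ in the given neighborhood as in the hypothesis, with $\ell(\xi')\geq c+b$.
All links close to $\xi'$ have capacity at least $c$, and no chord is a jump of $\xi'$.
Choose the required objects from left to right, each left of $\xi'$ and sufficiently close to it.
The required letters occur there by (G1), since $\Lambda(\xi')=\Lambda(\xi)$.
Items 1 and 5 are ensured by (G2).
Item 4 follows from Lemma \ref{colors} if all $s_i$ and $t_i$ are taken in one color of $\xi'$.
So every neighborhood of $\xi$ contains a frame.
The frames form an internal family, and (G1) applies.
\qedclaim

Let a neighborhood $N\subseteq Y$ be given.
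Since $m,m'\leq\ell(\xi)$, we may assume that $d_\xi\geq\max\{m,m'\}$ at all positions in $N$.
Take a frame left of $\xi$ whose ends $B,B'$ are positions in $N$, and put $f(o_i)=o_i'$ for each vertex $o_i$.
This map preserves colors.
In the routes below, all movement not otherwise specified is leftward along links.
\begin{itemize}
\item A link $o_i$ has the carrier $o_i'$.
\item A forward edge $e=o_io_j$ has the carrier $e^i$. Its route goes from $o_i'$ through $e^i$ to $t_i$, then by a greedy bundle to $s_{j+1}$, and then to $o_j'$.
\item A chord $e=o_jo_i$ has the carriers $e^j$ and $e^{i+1}$. For each $l$ with $i<l<j$, its middle bundle gets from $J_{l+1}$ to $J_l$ by chords passing over $o_l'$.
\item A chord $e$ that is an exit with tail $o_j$ has the carrier $e^j$. From there, $\mu(e)$ paths reach $J_0$ by chords as in the previous item. Chords that are entrances are treated symmetrically.
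\end{itemize}
The number of paths that must pass over $o_l'$ by chords is $\beta(o_l)=\beta(o_l')$, so these chords have enough capacity.
No chord passes over two of the $o_l'$, and the links of the frame have capacity at least $c$.

It remains to finish the half-routes.
Those of the exits, including $o_0$, have brought $m$ paths to $J_0$.
Apply Lemma \ref{flow} to $A\subset B$ and $m$.
For each exit $e$ of $Y$, exactly $\mu(e_n)$ of the resulting paths end with $e$.
These paths start in the first zone of $J_0$, so our $m$ paths can be joined to them along links in any prescribed pairing.
Deleting their last edges completes the half-routes of the exits.
For the entrances use $B'\subset A'$ and $m'$.
All forward edges used lie in the frame, so we have the required local model.
\end{pf}

\begin{lemma}\label{all}
Every gap is $\phi$-absorbing for every labelling $\phi$.
\end{lemma}

\begin{pf}
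In this proof, call a set {\it free} if it spans no forward edge.
For a gap $\xi$, let $\alpha(\xi)\leq w$ be the largest $m$ such that every neighborhood contains a free set of size $m$.
For a color $a$ of $\xi$, define $\alpha_a\geq1$ in the same way, using only vertices of color $a$.

\claim{1} $\alpha(\xi)=\sum_a\alpha_a$. In particular, $\xi$ has at most $w$ colors.

\pfclaim{1}
Clearly $\alpha(\xi)\leq\sum_a\alpha_a$.
List the colors as $a_1,a_2,\ldots$ so that $a_i\not\sq a_j$ for $i<j$.
Let $u$ have color $a_i$, and let $j>i$.
Then some neighborhood contains no vertex of $N^+(u)$ of color $a_j$.
For otherwise $u\sq a_j$ by Lemma \ref{compare}, and Statement 2 of Lemma \ref{colors} gives $a_i\sq a_j$.
So by (G1), in any neighborhood we can successively choose free sets of color $a_i$ and size $\alpha_{a_i}$, each left of $\xi$, right of the previous sets, and receiving no forward edge from them.
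\qedclaim

Suppose that the lemma is false.
Choose a counterexample $(\xi,\phi)$ with as many jumps as possible, subject to this with $\alpha(\xi)$ minimum, and subject to this with as many colors as possible.
It remains a counterexample if we add $\chi_\xi$ to the labels, so we may assume that $\phi$ records the colors of $\xi$ throughout $Z_\xi$.
Let $N\subseteq Z_\xi$ be a neighborhood in which, for each $a$, free sets of color $a$ have size at most $\alpha_a$.
Let $\Xi$ be the set of gaps in $N$ that are not $\phi$-absorbing.

\claim{2} Every $\xi'\in\Xi$ has the same jumps as $\xi$, and $\phi$ records its colors.

\pfclaim{2}
Every jump of $\xi$ is a jump of $\xi'$, so the jumps are the same by the choice of $\xi$.
Hence $\alpha(\xi')\geq\alpha(\xi)$.
By Claim 1 and the choice of $N$, equality holds and each set $\chi_\xi^{-1}(a)$ meets every neighborhood of $\xi'$.
By Statement 2 of Lemma \ref{colors}, all types in one color of $\xi'$ contain the same set $\chi_\xi^{-1}(a)$.
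This defines a map from the colors of $\xi'$ onto the colors of $\xi$, and by the choice of $\xi$ it is a bijection.
Under this bijection, the set on which $\chi_{\xi'}$ and $\chi_\xi$ differ belongs to no type at $\xi'$.
So they agree in a neighborhood of $\xi'$.
\qedclaim

Let $\xi'\in\Xi$ have finite level.
By Lemma \ref{thin}, every neighborhood of $\xi'$ contains a member of $\Xi$ that lies in a piece of $\xi'$.
That member has the same jumps, and hence a larger level.
By iteration, for every integer $m$, every neighborhood of every member of $\Xi$ contains a member of level at least $m$.

By (T3), a member of level greater than $g$ has a spine neighborhood $S\subseteq N$.
Choose $\zeta\in\Xi$ in $S$ with $\Lambda(\zeta)$ minimal.
Since $\Lambda(\zeta)$ has finitely many obstructions, every gap $\zeta'$ close to $\zeta$ has $\Lambda(\zeta')\subseteq\Lambda(\zeta)$.
Equality holds when $\zeta'\in\Xi$.
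So $\zeta$ is $\phi$-absorbing by Lemma \ref{deep}, a contradiction.
\end{pf}

\begin{theorem}\label{networks}
Let $k,h$ be positive integers, and let $\A$ be a well-behaved class.
Then the expansions of the $(k,h)$-free networks with all ears in $\A$ form a well-behaved class.
\end{theorem}

\begin{pf}
Consider an infinite sequence of such expansions, labelled by a well-quasi-order.
We may assume that they are nonnull.
Let $G_n$ be the corresponding networks, and let $\phi$ be the labelling of their vertices.
The labelled ears are well-quasi-ordered, since tails and heads can be marked by labels.
Order each $G_n$ by Lemma \ref{tidy}, and form the ultraproduct $G$.
By Lemma \ref{all}, we may apply Lemma \ref{global} with $I=V(G)$.
So some $G_n$ has a model in $G$, and hence in some $G_m$ with $m>n$.
Lemma \ref{expand} completes the proof.
\end{pf}

\section{Scattered alternating paths}\label{sec:scattered}

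In this section we deduce the main theorems.
Fix $k$ and $h$, and let $\C$ be the class of loopless digraphs with no scattered $k$-alternating path and no linked clique of size $h$.
It is closed under taking induced subdigraphs.
A thread is {\it bent} if it has a pivot.
A digraph is {\it dense} if it has a clique of size four.
The outline follows \cite{lm}: we pass to blocks, and then remove a set of vertices that lowers a parameter counting pivots.
Here that set has bounded independence number, and its size may be unbounded.

\begin{lemma}\label{bent}
In a dense 2-connected digraph, any two distinct vertices $x,y$ are the ends of a bent thread.
\end{lemma}

\begin{pf}
There are two disjoint threads from $\{x,y\}$ to a clique of size four, each meeting the clique only in its last vertex.
So we may assume that the clique is $\{x,y,u,v\}$.
Fix one edge between each two of its vertices.
If the thread $xuy$ is not bent, then by symmetry it is directed from $x$ to $y$.
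Then one of $xuvy$ and $xvuy$ is bent, according to the direction of the edge between $u$ and $v$.
\end{pf}

\begin{lemma}\label{blocks}
If $\B$ is well-behaved, then the members of $\C$ whose dense blocks all belong to $\B$ form a well-behaved class.
\end{lemma}

\begin{pf}
By Lemma \ref{closure}, it suffices to consider connected digraphs.
Let $\D_m$ be the class of those that have a vertex $r$ such that every thread starting at $r$ uses edges of at most $m$ dense blocks.
If a thread uses edges of $k$ dense blocks, then by Lemma \ref{bent} we can make its part in each of them bent.
The resulting pivots are pairwise separated by cut-vertices, so we obtain a scattered $k$-alternating path.
Hence it suffices to prove by induction that each $\D_m$ is well-behaved.

A member of $\D_0$ has no clique of size four.
By Ramsey's theorem, the number of pivots of its threads is bounded in terms of $k$.
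So $\D_0$ is well-behaved by Theorem \ref{lm}.

Let $m\geq1$, and let $\B'$ be the class obtained by attaching members of $\D_{m-1}$ to members of $\B$.
For $D\in\D_m$, the vertices that can be reached from $r$ by a thread using no edge of a dense block induce a member of $\D_0$.
The digraph $D$ arises from it by attaching members of $\B'$.
Two applications of Lemma \ref{closure} finish the induction.
\end{pf}

For $W\subseteq V(D)$, a {\it $W$-thread} is a thread that has both ends and no internal vertex in $W$.
If three vertices of $W$ are leaves of a tree in $D$ whose non-leaf vertices lie outside $W$, then two of them are the ends of a bent $W$-thread in that tree.
Indeed, two of the three threads from their median begin with edges of the same direction.
An {\it $m$-fan} from $v$ to a set consists of $m$ threads from $v$ to the set that pairwise share only $v$.

\begin{lemma}\label{core}
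There is an integer $\nu$, depending only on $k$, with the following property.
For every $D\in\C$ and every clique $K$ of $D$ of size at least $4k$, there are sets $X\subseteq W\subseteq V(D)$ with $K\subseteq W$ such that
\begin{enumerate}
\item $\alpha(D[W])\leq k$,
\item each component of $D-W$ has at most $\nu$ neighbors in $W$, and
\item $|X|\leq\nu$, and every bent $W$-thread has an end in $X$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $W$ consist of $K$ and all vertices with a $4k$-fan to $K$.
Suppose that $v_1,\ldots,v_k\in W-K$ are pairwise non-adjacent.
Replace each $v_i$ by three copies.
A set of fewer than $3k$ vertices misses a copy of some $v_i$, and misses one of the more than $3k$ threads of its fan that contain no other $v_j$.
By Menger's theorem, there are $3k$ disjoint threads from the copies to $K$, each meeting $K$ only in its last vertex.
Two of the three threads at $v_i$ form a thread with pivot $v_i$.
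Joining these $k$ threads by edges of $K$ gives a scattered $k$-alternating path, a contradiction.
So Statement 1 holds.

No vertex $v\notin W$ has a $4k$-fan to $W$.
To see this, take a set of fewer than $4k$ other vertices that separates $v$ from $K$.
It would miss one thread of the fan, and it does not separate the end of that thread from $K$.

\claim{1} The number of pairwise disjoint bent $W$-threads is bounded in terms of $k$.

\pfclaim{1}
Choose a pivot, a first end and a last end on each thread.
No $4k+1$ of the pivots form a clique, since one of them would have a $4k$-fan to $W$.
If there are many threads, then by Ramsey's theorem and Statement 1 some $k$ of them have pairwise non-adjacent pivots, pairwise adjacent first ends and pairwise adjacent last ends.
Joining them alternately at first and last ends gives a scattered $k$-alternating path.
\qedclaim

Let $C$ be a component of $D-W$ with at least three neighbors in $W$.
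Take a tree whose leaves are these neighbors and whose other vertices are in $C$.
Its maximum degree is less than $4k$.
Root it, and repeatedly remove a minimal rooted subtree that contains at least three of the original leaves.
Each removed subtree contains at most $8k$ of them, and contains a bent $W$-thread.
So the number of neighbors of $C$ is bounded by Claim 1.

Finally, take a maximal family of bent $W$-threads with pairwise disjoint ends and with interiors in different components of $D-W$.
Let $X$ be the set of neighbors of these components.
Then $|X|$ is bounded, and by maximality every bent $W$-thread has an end in $X$.
\end{pf}

\begin{lemma}\label{corewqo}
Let $\D$ be well-behaved.
The digraphs $D\in\C$ that have sets $X\subseteq W$ satisfying Statements 1 and 3 of Lemma \ref{core}, with every component of $D-W$ in $\D$, form a well-behaved class.
\end{lemma}

\begin{pf}
Every $W$-thread with no end in $X$ is a directed path.
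So each component $C$ of $D-W$ has at most two neighbors in $W-X$.
Suppose that it has two.
Any edge between $C$ and one of them lies on a common $W$-thread with any edge between $C$ and the other.
So the two can be named $u$ and $v$ in such a way that all these edges leave $u$ or enter $v$.
We say that $C$ {\it runs from $u$ to $v$}.

Define a network $G$ on $W-X$ as follows.
It has an edge $uv$ if an edge of $D$ or a component of $D-W$ runs from $u$ to $v$.
The ear $F(uv)$ consists of $u$, $v$, all such edges and components, and the edges joining those components to $u$ and $v$.
By Lemma \ref{closure}, these ears lie in a well-behaved class that depends only on $\D$.
We have $\alpha(G)\leq k$.
A strong immersion embedding of $\vec K_{h'}$ in $\hat G$ gives one in $D$ with branch vertices in $W$.
If $h'$ is large in terms of $k$ and $h$, then these branch vertices contain a clique of $D$ of size $h$, and that clique is linked.
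So $G$ is $(k,h')$-free.

The digraph $D$ arises from the expansion of $G$ by attaching the components with one neighbor in $W-X$, adding the components with none, and adding $X$.
The lemma follows from Theorem \ref{networks} and Lemma \ref{closure}.
\end{pf}

A {\it bramble} is a family of connected subgraphs, any two of which intersect or are joined by an edge.
We need the following form of the Grid Theorem.
It is the statement that a tangle of large order controls a large wall, applied to the tangle of a bramble.

\begin{theorem}[\cite{rs10,rst}]\label{wall}
For every $r$ there is an integer $s$ with the following property.
If no set of at most $s$ vertices meets all members of a bramble in a graph $H$, then $H$ contains a wall with at least $r$ rows and $r$ columns such that, for every set $X$ of fewer than $r$ vertices, the rows disjoint from $X$ and the members of the bramble disjoint from $X$ lie in one component of $H-X$.
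\end{theorem}

\begin{lemma}\label{twoconn}
The 2-connected members of $\C$ form a well-behaved class.
\end{lemma}

\begin{pf}
For a 2-connected digraph $D$, let $\pi(D)$ be the largest $j\geq0$ such that every vertex is an end of a scattered $j$-alternating path.
Let $\B_j$ be the class of 2-connected members of $\C$ with $\pi<j$.
Then $\B_0$ is empty, and $\B_k$ is the whole class.
Assume that $\B_j$ is well-behaved, and let $\D$ be the well-behaved class that Lemma \ref{blocks} gives for $\B_j$.
It suffices to show that the 2-connected $D\in\C$ with $\pi(D)=j$ form a well-behaved class.

Call an induced subdigraph $H$ of such a $D$ {\it full} if it is dense and 2-connected and has $\pi(H)\geq j$.
Every induced subdigraph of $D$ that contains no full subdigraph belongs to $\D$.

\claim{1} The full subdigraphs form a bramble.

\pfclaim{1}
Suppose that $H_1$ and $H_2$ are full and disjoint, with no edge between them.
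Let $v$ be any vertex of $D$.
We first show that, possibly after exchanging $H_1$ and $H_2$, there are disjoint threads from $v$ to $H_1$ and from $H_1$ to $H_2$, the first meeting $H_1\cup H_2$ only in its last vertex and the second only in its ends.

Take a minimal thread $R$ from $v$ to $H_1\cup H_2$, ending at $x\in V(H_1)$, say.
By 2-connectivity there are two disjoint threads from $H_2$ to $H_1\cup R$, with no internal vertex in $H_1\cup H_2\cup R$.
If one ends in $H_1-x$, use it together with $R$.
Otherwise both end on $R$.
Prolong the one ending nearer to $v$ along $R$ to $v$, prolong the other along $R$ to $x$, and exchange $H_1$ and $H_2$.

Now join the two threads by a bent thread in $H_1$, using Lemma \ref{bent}, and continue with a scattered $j$-alternating path in $H_2$.
This gives a scattered $(j+1)$-alternating path starting at $v$.
As $v$ was arbitrary, $\pi(D)>j$, a contradiction.
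\qedclaim

Let $r>\nu$ be large in terms of $k$, and let $s$ be given by Theorem \ref{wall}.
If some set of at most $s$ vertices meets all full subdigraphs, then deleting it leaves a member of $\D$.
Such digraphs $D$ form a well-behaved class by Lemma \ref{closure}.

Otherwise take the wall given by Theorem \ref{wall}.
Choose many of its vertices of degree three along a diagonal, in different rows, far from each other and from the boundary.
At each of them, choose two edges of the wall that are both incoming or both outgoing.
A small subwall around each chosen vertex has a path between opposite corners through these two edges, and these paths can be joined in order.
So the chosen vertices are pivots of one thread, and no $k$ of them are pairwise non-adjacent.
Since $r$ is large, they contain a clique $K$ of size greater than $\max\{4k,\nu\}$.
Apply Lemma \ref{core} to $K$.

Let $C$ be a component of $D-W$, and let $\partial C$ be its set of neighbors in $W$.
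Since $|\partial C|\leq\nu$, some row through a vertex of $K$ is disjoint from $\partial C$.
This row is not in $C$, and $C$ is a component of $D-\partial C$.
So $C$ contains no full subdigraph, and hence $C\in\D$.
By Lemma \ref{corewqo}, these digraphs $D$ also form a well-behaved class.
\end{pf}

We can now prove Theorems \ref{main_label} and \ref{main}, which we restate together.

\begin{corollary}
Let $k$ be a positive integer, and let $\A$ be the class of digraphs, with loops allowed, that have no scattered $k$-alternating path.
\begin{enumerate}
\item For every positive integer $h$, the members of $\A$ with no linked clique of size $h$ form a well-behaved class.
\item $\A$ is well-quasi-ordered by strong immersion.
\end{enumerate}
\end{corollary}

\begin{pf}
By Lemmas \ref{blocks} and \ref{twoconn}, $\C$ is well-behaved.
Statement 1 follows by deleting the loops and adding to the label of each vertex its number of loops.

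For Statement 2, let $D_1,D_2,\ldots\in\A$, and let $h=|V(D_1)|+|E(D_1)|+1$.
Subdividing every edge of $D_1$ once gives a subdigraph of $\vec K_h$.
So if some $D_j$ with $j>1$ has a linked clique of size $h$, then $D_1$ has a strong immersion embedding in $D_j$.
Otherwise Statement 1 applies to $D_2,D_3,\ldots$.
\end{pf}

\end{document}
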